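\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\diam}{{\rm diam}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Connectedness of Poisson processes of unbounded sets in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take any locally finite, motion invariant Poisson process of unbounded connected sets in $\BR^d$, $d\ge3$, and thicken each set by a unit ball. We prove that any two of the resulting grains are joined by at most $d-2$ others, so their union is connected at every intensity. Nothing else is assumed about the shapes. Broman and Tykesson obtained the value $d-2$ for straight cylinders, which are therefore a worst case among all shapes. For processes with a regular dimension $\alpha<d/2$, such as thickened flats, we show that the exact number is $\lceil d/\alpha\rceil-2$.
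\end{abstract}

\section{Introduction}

The subject of this paper is a random collection of unbounded connected sets of arbitrary shape in $\BR^d$, $d\ge3$. We begin informally and leave the precise definitions to Section~\ref{s.notation}.

Let $\mu$ be a locally finite measure on closed, connected, unbounded subsets of $\BR^d$, invariant under translations and rotations. Draw a Poisson process $\omega$ with intensity $\mu$, and replace each set by its closed $1$-neighbourhood, which we call a \emph{grain}. The union of the grains is denoted by $\CC$. The sets may be lines, flats, Brownian paths or trees, or may have no dimension at all. Different types may be mixed in any proportion.

Lines give the Poisson cylinder model of Tykesson and Windisch \cite{TW}. Its vacant set has a non-trivial percolation transition \cite{TW,HST}. Broman and Tykesson \cite{BT} answered a question of \cite{TW} by showing that its covered set is always connected, and a shape theorem followed in \cite{HLP}. In hyperbolic space, connectedness depends on the intensity \cite{BT2}.

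As in \cite{BT}, for grains $A,A'\in\omega$ let ${\rm Cdist}(A,A')$ be the least $n\ge0$ for which there are $K_1,\dots,K_n\in\omega$ such that consecutive sets in the sequence $A,K_1,\dots,K_n,A'$ intersect. Put
\[
\diam(\CC)=\sup\{{\rm Cdist}(A,A'):A,A'\in\omega\}.
\]
The theorem of \cite{BT} says that $\diam(\CC)=d-2$ for cylinders. Our main result is that no shape does worse.

\begin{thm}\label{t.main}
Let $d\ge3$, and let $\mu\ne0$ be any locally finite, motion invariant measure on closed, connected, unbounded sets. Then
\[
\BP[\diam(\CC)\le d-2]=1.
\]
In particular, $\CC$ is a.s.\ connected.
\end{thm}

When the grains have a dimension, the diameter can be found exactly. For a grain $K$, write $M_r(K)=r^{-\alpha}|K\cap B(0,r)|$.

\begin{thm}\label{t.exact}
Let $\mu$ be as above, except that rotation invariance is not required. Suppose that for some $0<\alpha<d/2$:
\begin{itemize}
\item[(D1)] $c(1+|z|)^{\alpha-d}\le\mu(K:0,z\in K)\le C(1+|z|)^{\alpha-d}$ for all $z\in\BR^d$;
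\item[(D2)] under $\mu(\,\cdot\mid 0\in K)$, the family $(M_r)_{r\ge1}$ is uniformly integrable and the family $(1/M_r)_{r\ge1}$ is tight.
\end{itemize}
Then $\BP[\diam(\CC)=\lceil d/\alpha\rceil-2]=1$.
\end{thm}

\noindent{\bf Remarks:}
Theorem~\ref{t.main} applies to $u\mu$ for every $u>0$. Thus the absence of a subcritical phase, observed for cylinders in \cite{BT}, is shared by all these models.

Rotation invariance cannot be dropped from Theorem~\ref{t.main}, as parallel cylinders show. The Boolean model of balls shows the same for unboundedness.

Isotropic Poisson $k$-flats satisfy (D1) and (D2) with $\alpha=k$. Their diameter is therefore $\lceil d/k\rceil-2$ for $1\le k<d/2$. The case $k=1$ is the theorem of \cite{BT}.

Our results concern the covered set only. They do not settle whether the transition of the vacant set of cylinders is sharp, a problem posed in \cite{AT}.

\bigskip

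Diameters of this kind have so far been computed one model at a time. The first result is due to Benjamini, Kesten, Peres and Schramm \cite{BKPS}, for the uniform spanning forest. Random interlacements were treated in \cite{PT,RS}, Brownian interlacements in \cite{Li}, and branching interlacements in \cite{PZ,V}. The formula in Theorem~\ref{t.exact} is the dimension count familiar from those works. Their proofs use correlation inequalities or the structure of the underlying walks, while \cite{BT} uses the geometry of lines.

None of this is available for Theorem~\ref{t.main}. Nor can one simply keep a path in each grain and argue as for lines. About $r^{d-1}$ Poisson lines cross a ball of radius $r$, but there may be far fewer grains, and the extra volume of the grains must make up for this. Their growth can vary with the grain, the location and the scale. On the other hand, for lines the dimension count is exactly critical, so there is no room to spare.

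We use a single random chain of grains for all shapes. Connectedness lets us choose its steps so that their averaged law is explicit and independent of $\mu$. The geometry then enters only through the overlaps of consecutive grains. We bound these by the spherical averaging method of Falconer and Mattila \cite{F,M87}, and in the critical case by a thickened form of Erd\H{o}s' unit distance argument \cite{E}; see \cite{OO} for related discretized estimates. Good scales are supplied by a lemma close in spirit to the unimodular Billingsley and Frostman lemmas of \cite{BHK}.

Section~\ref{s.notation} defines the model, and Section~\ref{s.prelim} collects the preliminary estimates. Theorem~\ref{t.main} is proved in Section~\ref{s.main}. The lower and upper bounds of Theorem~\ref{t.exact} occupy Sections~\ref{s.lower} and~\ref{s.upper}.

\section{Notation and definitions}\label{s.notation}

We write $B(x,r)$ for a closed ball, $B_r=B(0,r)$, $|E|$ for Lebesgue measure, $\kappa_d=|B_1|$ and $\langle p,f\rangle=\int pf$. Integrals over the rotation group $SO_d$ are taken with respect to its Haar probability measure $d\Theta$. Constants $c,C$ may depend on $d$, $\mu$ and other fixed data. They never depend on the scale $r$ or on the radius $t$ introduced below.

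\subsection{The Poisson grain model}

A \emph{core} is a closed, connected, unbounded set $\Gamma\subset\BR^d$, and its grain is $K=\Gamma+B_1$. We identify a grain with its core, and use the usual $\sigma$-field on closed sets \cite{SW}. Let $\CL_E$ be the set of grains that meet $E$.

Throughout, $\mu\ne0$ is a translation invariant measure on grains which is locally finite, meaning that $\mu(\CL_{B_r})<\infty$ for all $r$. In Sections~\ref{s.prelim} and~\ref{s.main} it is also $SO_d$-invariant. We let $\omega$ be a Poisson process with intensity $\mu$. If $G=G(K)\subset K$ is defined in a translation equivariant way, then by Fubini's theorem
\begin{equation}\label{e.fubini}
\int|G(K)\cap E|\,\mu(dK)=|E|\,\mu(0\in G).
\end{equation}
In particular, a translation invariant family $\CS$ of grains is null if $\mu(K\in\CS:0\in K)=0$.

Fix $n\ge1$ and grains $A,A'$. Let $E_t(A,A')$ be the event that there are $K_1,\dots,K_n\in\omega$, none meeting $B_t$, such that consecutive sets in $A,K_1,\dots,K_n,A'$ intersect. These events decrease in $t$. We call $A$ and $A'$ \emph{$n$-linked} if $\inf_t\BP[E_t(A,A')]>0$. This property is preserved by any motion that preserves $\mu$.

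\begin{lem}\label{l.reduce}
If $\mu\times\mu$-a.e.\ pair of grains either intersects or is $n$-linked, then $\diam(\CC)\le n$ a.s.
\end{lem}

\begin{proof}
The sets $\CL_{B_t}$ exhaust the space of grains, so $\bigcap_tE_t(A,A')$ is a tail event. For an $n$-linked pair it therefore has probability one. As in \cite{BT}, the Slivnyak--Mecke formula \cite[Corollary 3.2.3]{SW} now shows that the expected number of pairs in $\omega$ with ${\rm Cdist}>n$ is zero.
\end{proof}

We will use the second moment method in the following form. If $q$ is a probability density with respect to $\mu^n$ and $I\subset\{1,\dots,n\}$, let $q_I$ denote the marginal density of $(K_i)_{i\in I}$.

\begin{lem}\label{l.second}
Let $D\ge1$. Let $\CS$ be a set of $n$-tuples of grains with $\int_\CS q\,d\mu^n\ge1/2$, on which $q_I\le D$ for all $I$. Then $\omega$ contains a tuple from $\CS$ with probability at least $c(n)/D$.
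\end{lem}

\begin{proof}
Split $\omega$ into independent processes $\omega_1,\dots,\omega_n$ of intensity $\mu/n$, and let $X$ be the sum of $q\one_\CS$ over $\omega_1\times\dots\times\omega_n$. Then $\BE X\ge n^{-n}/2$. Sorting pairs of tuples by the set $I$ of coordinates that they share gives
\[
\BE X^2=\sum_I n^{\#I-2n}\int\Big(\int q\one_\CS\,d\mu^{I^c}\Big)^2d\mu^I\le2^nD,
\]
since the inner integral is at most $q_I\one\{q_I\le D\}$. Now use $\BP[X>0]\ge(\BE X)^2/\BE X^2$.
\end{proof}

\section{Preliminary results on general grains}\label{s.prelim}

The \emph{growth exponent} of a grain is
\[
\alpha(K)=\limsup_{r\to\infty}\frac{\log|K\cap B_r|}{\log r}\in[1,d].
\]
It is invariant under motions. A probability density $f$ on $\BR^d$ is \emph{$\beta$-regular at scale $r$}, with constant $\Lambda\ge1$, if
\[
f\le\Lambda r^{-\beta}\qquad\text{and}\qquad\int_{B(x,s)}f\le\Lambda(s/r)^\beta\quad\text{for all }x\in\BR^d,\ s\ge1.
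\]
This property is preserved by motions, by mixtures, and by decreasing $\beta$. We also write
\[
\bar f(x)=\int f(\Theta x)\,d\Theta,\qquad h_f(z)=\iint f(x)f(x+\Theta z)\,dx\,d\Theta .
\]

\subsection{Measure of the set of grains that cover two points}

\begin{lem}\label{l.fourier}
Let $h\ge0$ be continuous, radial and positive definite on $\BR^d$. Let $\beta\in(0,d]$ with $\beta\ne d-1$. Suppose that $h(0)\le\Lambda$ and $\int_{B_s}h\le\Lambda s^\beta$ for all $s\ge1$. Then
\[
h(z)\le C(d,\beta)\,\Lambda\,(1+|z|)^{-\min(1,d-\beta)}.
\]
\end{lem}

\begin{proof}
By Bochner's theorem, $h(z)=\int e^{i\xi\cdot z}F(d\xi)$ for a rotation invariant measure $F$ of mass $h(0)$. Let $\varphi$ be a multiple of $\one_{B_{1/2}}*\one_{B_{1/2}}$ with $\hat\varphi\ge1$ on $B_1$. Since $\hat\varphi\ge0$, for $s\ge1$ we get
\[
F(B_{1/s})\le\int\hat\varphi(s\xi)F(d\xi)=s^{-d}\int\varphi(z/s)h(z)\,dz\le C\Lambda s^{\beta-d}.
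\]
As $d\ge3$, we have $|\int e^{i\Theta\xi\cdot z}d\Theta|\le C\min(1,|\xi|^{-1}|z|^{-1})$. For $|z|\ge1$, split the frequencies into $|\xi|\le1/|z|$, $|\xi|\ge1$ and the dyadic shells in between. This gives
\[
h(z)\le C\Lambda\Big(|z|^{\beta-d}+|z|^{-1}+|z|^{-1}\sum_{1\le2^j\le|z|}2^{j(\beta-d+1)}\Big),
\]
which is the claimed bound. For $|z|\le1$ use $h\le h(0)$.
\end{proof}

For nearly one-dimensional sets we need an exponent strictly larger than $1$. From now on, $\delta=1/300$.

\begin{lem}\label{l.thin}
Let $S$ be a compact union of unit balls such that $|S\cap B(x,s)|\le\Lambda s^{1+\delta}$ for all $x$ and all $s\ge1$. Then
\[
\int|S\cap(S+\Theta z)|\,d\Theta\le C(d,\Lambda)\,|S|\,(1+|z|)^{-1-\delta}.
\]
\end{lem}

\begin{proof}
We may assume that $\ell=|z|$ is large. Let $X$ be a maximal $2$-separated set of centres of the balls. Then $S\subset X+B_3$, $\#X\le C|S|$, and $\#(X\cap B(x,s))\le Cs^{1+\delta}$ for $s\ge1$. Call $x,y\in X$ \emph{adjacent} if $\big||x-y|-\ell\big|\le6$. The integral is at most $C\ell^{1-d}$ times the number of adjacent pairs.

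Cover $\BR^d$ by balls of radius $10\ell$ with bounded overlap, in such a way that each adjacent pair lies in one of them. Let $Y$ be the part of $X$ in one such ball, and put $m=\#Y\le C\ell^{1+\delta}$. It suffices to show that $Y$ contains at most $m\ell^{d-2-\delta}$ ordered adjacent pairs. For $d\ge4$, the trivial bound $m^2$ is enough.

Let $d=3$ and suppose that there are more. Then $m\ge\ell^{1-\delta}$, and a fraction at least $c\ell^{-2\delta}$ of all pairs is adjacent. By two applications of H\"older's inequality, there are at least $c\ell^{-18\delta}m^6$ tuples $(x_1,x_2,x_3,y_1,y_2,y_3)\in Y^6$ in which every $x_i$ is adjacent to every $y_j$. The number of tuples in which two of the $x_i$, or two of the $y_j$, are within distance $\ell^{1-21\delta}$ is at most
\[
Cm^5\ell^{1-20\delta}\le Cm^6\ell^{-19\delta}.
\]
So some completely adjacent tuple has no such close pair. Rescale it by $1/\ell$. Then $|x_i-y_j|=1+O(1/\ell)$, and both triples are $\varepsilon$-separated, where $\varepsilon=\ell^{-21\delta}$.

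A triangle on a unit sphere has circumradius at most $1$, so its area is at least a quarter of the product of its sides. Each of our two triangles is within $O(1/\ell)$ of such a triangle, and thus has area at least $c\varepsilon^3$. Moreover,
\[
2(x_i-x_1)\cdot(y_j-y_1)=|x_i-y_1|^2+|x_1-y_j|^2-|x_i-y_j|^2-|x_1-y_1|^2=O(1/\ell).
\]
Hence the Gram determinant of $x_2-x_1,\ x_3-x_1,\ y_2-y_1,\ y_3-y_1$ is at least $c\varepsilon^{12}-O(1/\ell)$. This is positive because $252\delta<1$, which is impossible for four vectors in $\BR^3$.
\end{proof}

\begin{cor}\label{c.roots}
Let $\beta\in(1,d]$ with $\beta\ne d-1$, and suppose that $\mu(\alpha(K)<\beta)>0$. Then there is a motion equivariant set $G(K)\subset K$ with $\mu(0\in G)>0$ such that
\[
|G\cap B(x,s)|\le Cs^\beta\qquad\text{and}\qquad\mu(0,z\in G)\le C(1+|z|)^{-\min(1,d-\beta)}
\]
for all $x,z$ and all $s\ge1$. If $\beta=1+\delta$, then also $\mu(0,z\in G)\le C(1+|z|)^{-1-\delta}$.
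\end{cor}

\begin{proof}
Let $G$ be the union of the balls $B(x,1)$ over those $x$ in the core for which $|K\cap B(x,s)|\le\Lambda s^\beta$ for all $s\ge1$. If $\alpha(K)<\beta$, then $G$ increases to $K$ as $\Lambda\to\infty$. So we can fix $\Lambda$ with $\mu(0\in G)>0$. A ball of radius $s$ that meets $G$ lies within distance $2s+1$ of one of the centres, which gives the volume bound.

The function $z\mapsto\mu(0,z\in G)$ is radial. It is continuous and positive definite, being a matrix coefficient of the translation action on $L^2(\mu)$. Its integral over $B_s$ is at most $Cs^\beta$, so Lemma~\ref{l.fourier} applies.

For the last claim let $|z|\ge1$, and let $S$ be the union of those defining balls of $G$ that meet $B_{2|z|}$. By invariance, Lemma~\ref{l.thin} and \eqref{e.fubini},
\[
|B_{|z|}|\,\mu(0,z\in G)\le\iint|S\cap(S+\Theta z)|\,d\Theta\,\mu(dK)\le C|z|^{-1-\delta}|B_{2|z|+2}|.\qedhere
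\]
\end{proof}

\subsection{Grains of positive density}

By the mean ergodic theorem, $|K\cap B_r|/|B_r|$ converges in $L^2(\mu)$ to the projection $\varrho(K)$ of $\one\{0\in K\}$ onto the translation invariant functions. Up to null sets, $\varrho$ is invariant under motions.

\begin{lem}\label{l.dense}
If $A'$ is a fixed grain, then $\mu$-a.e.\ grain $K$ with $\varrho(K)>0$ meets $A'$.
\end{lem}

\begin{proof}
Put $\phi_x(K)=\one\{x\in K\}-\varrho(K)$. Then $\int\phi_x\phi_y\,d\mu=\int e^{i\xi\cdot(x-y)}F(d\xi)$, where $F$ is finite and rotation invariant, with no atom at $0$. By the decay of spherical averages, this tends to $0$ as $|x-y|\to\infty$. So the average of $\phi_x$ over many widely separated points $x\in A'$ has arbitrarily small $L^2(\mu)$-norm. On $\{K\cap A'=\emptyset\}$ this average equals $-\varrho$.
\end{proof}

\subsection{Regular densities on a grain}

A deterministic set can have large volume growth and yet be concentrated in small clumps at every scale. Stationarity prevents this.

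\begin{lem}\label{l.frostman}
For $\mu$-a.e.\ $K$ and every $0<\beta<\alpha(K)$, there are arbitrarily large $r$ with the following property. Some mixture of uniform densities on unit balls contained in $K\cap\{cr\le|y|\le r\}$ is $\beta$-regular at scale $r$, with a constant independent of $r$.
\end{lem}

\begin{proof}
It suffices to treat a fixed rational $\beta<d$. Let $\CH(E)$ be the infimum of $\sum r_i^\beta$ over all covers of $E$ by balls of radii $r_i$. Put $\varepsilon=4^{-\beta}$ and
\[
\CS=\Big\{K:\alpha(K)>\beta,\ \limsup_{r\to\infty}r^{-\beta}\CH(K\cap B_r)<\varepsilon\Big\}.
\]
This family is translation invariant, and we first show that it is null. For $\rho>0$ let
\[
D_\rho=\{x\in K:\CH(K\cap B(x,r))<\varepsilon r^\beta\text{ for all }r\ge\rho\}.
\]
If $K\in\CS$, then $D_\rho$ increases to $K$ as $\rho\to\infty$. We claim that
\begin{equation}\label{e.small}
|D_\rho\cap B(x,r)|\le\kappa_d\rho^{d-\beta}r^\beta\qquad\text{for all }x\in D_\rho,\ r>0.
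\end{equation}
This is clear for $r\le\rho$. For $r>\rho$, cover $K\cap B(x,r)$ by balls with $\sum r_i^\beta<\varepsilon r^\beta$. Each of them that meets $D_\rho$ lies in a ball of radius $2r_i\le r/2$ centred in $D_\rho$. Since $2^\beta\varepsilon\le1$, the claim follows by induction over the ranges $r\le2^k\rho$.

Let $K\in\CS$. By \eqref{e.small} and $\alpha(K)>\beta$, every $x\in K$ has a radius $r$ such that
\[
|K\cap B(x,r)|\le2|(K\setminus D_\rho)\cap B(x,r)|.
\]
Let $V_L$ be the set of $x\in K$ that have such a radius in $(0,L]$. By the Besicovitch covering theorem \cite[Theorem 2.7]{M95}, the set $V_L\cap B_T$ can be covered by such balls with bounded overlap. Hence
\[
|V_L\cap B_T|\le C(d)\,|(K\setminus D_\rho)\cap B_{T+L}|.
\]
Integrate over $\CS$ using \eqref{e.fubini}, let $T\to\infty$, and then let $L\to\infty$. We obtain
\[
\mu(K\in\CS:0\in K)\le C(d)\,\mu(K\in\CS:0\in K\setminus D_\rho).
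\]
The right side tends to $0$ as $\rho\to\infty$, so $\mu(\CS)=0$.

Thus a.e.\ $K$ with $\alpha(K)>\beta$ satisfies $\CH(K\cap B_{r-2})\ge cr^\beta$ for arbitrarily large $r$. Frostman's lemma \cite[Theorem 8.8]{M95} states that a compact set $E$ carries a measure of mass at least $c\CH(E)$ which gives mass at most $s^\beta$ to every ball of radius $s$. Apply it to $K\cap B_{r-2}$. Discard the part in $B_{c'r}$, with $c'$ so small that at least half of the mass remains, and normalize. Finally, move each point to a nearest point of the core, and spread its mass over the unit ball centred there. The resulting density has the required properties.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

In this section $n=d-2$. The main step is the following.

\begin{prop}\label{p.main}
Assume that $\varrho=0$ $\mu$-a.e., and let $A'$ be any grain containing the origin. For $\mu$-a.e.\ $A$ and a.e.\ $\Theta\in SO_d$, the grains $\Theta A'$ and $A$ are $n$-linked.
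\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix a grain $A'$. After a translation it contains the origin. By Lemma~\ref{l.dense}, a.e.\ $A$ with $\varrho(A)>0$ meets $A'$.

Let $\mu_0$ be the restriction of $\mu$ to $\{\varrho=0\}$, which is again motion invariant. If $\mu_0\neq0$, apply Proposition~\ref{p.main} to it. Then $A'$ and $\Theta^{-1}A$ are $n$-linked for $\mu_0$-a.e.\ $A$ and a.e.\ $\Theta$, using only grains with $\varrho=0$. By Fubini's theorem and rotation invariance, $A'$ is $n$-linked to $\mu_0$-a.e.\ $A$. Lemma~\ref{l.reduce} completes the proof.
\end{proof}

Here is the idea behind the proposition. Start at a point of $\Theta A'$, pick a grain through it, and move inside that grain to a point at a uniformly distributed distance. Do this $n$ times, and condition on ending in $A$. After averaging over the grains, the points perform a random walk with a known step law, so the cost of the conditioning is known. Lemma~\ref{l.second} then applies, provided that the same grains do not arise from too many sequences of points.

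\subsection{A random chain of grains}

Let $r\ge1$. For $x\in K$ and an interval $J\subset[1,\infty)$, define
\[
p^J_{K,x}(y)=\frac{\one\{y\in K,\ |y-x|\in J\}}{|J|\;\sigma\big(K\cap\partial B(x,|y-x|)\big)},
\]
where $\sigma$ is surface measure. The core is connected and unbounded, so it meets every sphere about $x$ of radius at least $1$. The surface measure in the denominator is therefore at least $c(d)$. Hence $p^J_{K,x}$ is a probability density under which $|y-x|$ is uniform on $J$. If $|J|\ge r$, it is $1$-regular at scale $r$ with a constant $\Lambda_0=\Lambda_0(d)$.

For $h\ge0$ put
\[
\CE(h)=\sup_p\iint p(x)p(y)h(x-y)\,dx\,dy,
\]
where $p$ ranges over the densities that are $1$-regular at scale $r$ with constant $\Lambda_0$. Summing over dyadic distances shows that, for $0<\gamma\ne1$,
\begin{equation}\label{e.energy}
\CE\big((1+|\cdot|)^{-\gamma}\big)\le Cr^{-\min(\gamma,1)}.
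\end{equation}

The chain depends on two objects, to be chosen later. The first is a motion equivariant set $G(K)\subset K$, independent of $r$, with $\lambda=\mu(0\in G)>0$. The second is a bounded probability density $f$ supported in $A\cap B_r$. Write $w_K(x,y)=p^{[r,4r]}_{K,x}(y)$ and $G_i=G(K_i)$.

Define a law $Q_0$ as follows. Choose $\Theta$ uniformly, and then $x_0$ with density $p_0=p^{[2r,3r]}_{\Theta A',0}$. For $i=1,\dots,n$, choose $K_i$ from $\mu(\,\cdot\mid x_{i-1}\in G)$, and then $x_i$ with density $w_{K_i}(x_{i-1},\cdot)$. By motion invariance, the increments $x_i-x_{i-1}$ are i.i.d.\ and independent of $(\Theta,x_0)$, with density
\[
k(z)=\frac{\one\{r\le|z|\le4r\}}{3r\,d\kappa_d|z|^{d-1}}.
\]
All the points lie in $U=B_{4dr}$. Each of them, including $x_0$, has density at most $Cr^{-d}$.

If $r\le|z|\le4r$, then the set where $k(y)k(z-y)>0$ contains a ball of radius $r/2$. By induction, $k^{*n}(z)\ge cr^{-d}$ for all such $z$. Since $2r\le|x_0|\le3r$ and $f$ is supported in $B_r$, it follows that
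\begin{equation}\label{e.Z}
Z(\Theta):=\BE_{Q_0}[f(x_n)\mid\Theta]\ge cr^{-d}\qquad\text{for every }\Theta.
\end{equation}
Let $Q$ have density $f(x_n)/Z(\Theta)$ with respect to $Q_0$. Under $Q$, the rotation $\Theta$ is still uniform, and $K_1,\dots,K_n$ join $\Theta A'$ to $A$. Given $\Theta$, their density with respect to $\mu^n$ is
\begin{equation}\label{e.q}
q=\frac1{\lambda^nZ(\Theta)}\int p_0(x_0)\prod_{i=1}^n\Big(\one_{G_i}(x_{i-1})w_{K_i}(x_{i-1},x_i)\Big)f(x_n)\,dx_0\cdots dx_n.
\end{equation}
Define recursively
\[
m_i=\int_{G_i}p_{i-1}\le1,\qquad p_i=\frac1{m_i}\int_{G_i}p_{i-1}(x)\,w_{K_i}(x,\cdot)\,dx.
\]
Then $p_i$ is the $Q_0$-conditional density of $x_i$ given $\Theta,K_1,\dots,K_i$. It is a mixture of the densities $w_{K_i}(x,\cdot)$, so it is $1$-regular with constant $\Lambda_0$. By \eqref{e.Z} and \eqref{e.q},
\begin{equation}\label{e.product}
q\le C\,m_1\cdots m_n\;r^d\langle p_n,f\rangle.
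\end{equation}

All our estimates are expressed through the four numbers
\[
a=\CE\big(z\mapsto\mu(0,z\in G)\big),\quad b=r^d\CE(h_f),\quad\bar b=r^d\CE(h_{\bar f}),\quad v=r^{-d}\sup_K|G(K)\cap U|.
\]

\begin{lem}\label{l.chain}
The following bounds hold.
\begin{itemize}
\item[(i)] $\BE_Q[r^d\langle p_n,f\rangle]\le Cb$.
\item[(ii)] $\BE_Q[q_I]\le C(1+vb)$ for every proper subset $I$ of $\{1,\dots,n\}$.
\item[(iii)] For all $i\le n$ and $s,t>0$,
\[
Q[m_i>s]^2\le C\bar b\,a/s,\qquad Q[K_i\in\CL_{B_t}]^2\le C\bar b\,r^{-d}\int_{\CL_{B_t}}|G\cap U|\,d\mu.
\]
\end{itemize}
\end{lem}

\begin{proof}
Suppose that a random point $x$ has density at most $Cr^{-d}$, and that $K$ is chosen from $\mu(\,\cdot\mid x\in G)$. Then $w_K(x,\cdot)$ is distributed as a random $1$-regular density which is rotated uniformly and then translated by $x$. For any bounded, compactly supported $\varphi\ge0$, expanding the square and integrating $x$ over all of $\BR^d$ gives
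\begin{equation}\label{e.L2}
\BE\big[\langle w_K(x,\cdot),\varphi\rangle^2\big]\le Cr^{-d}\CE(h_\varphi).
\end{equation}

(i) Under $Q_0$, both $f(x_n)$ and $\langle w_{K_n}(x_{n-1},\cdot),f\rangle$ have conditional expectation $\langle p_n,f\rangle$ given $\Theta,K_1,\dots,K_n$. By \eqref{e.Z}, Jensen's inequality and \eqref{e.L2},
\[
\BE_Q[r^d\langle p_n,f\rangle]\le Cr^{2d}\,\BE_{Q_0}[\langle p_n,f\rangle^2]\le Cr^{2d}\,\BE_{Q_0}[\langle w_{K_n}(x_{n-1},\cdot),f\rangle^2]\le Cb.
\]

(ii) Integrating $K_j$ out of \eqref{e.q} replaces its factor by $\lambda k(x_j-x_{j-1})\le Cr^{-d}$. Each factor $\one_{G_i}w_{K_i}$ is a sub-probability kernel. If $n\notin I$, it follows from \eqref{e.Z} that $q_I\le C$.

Otherwise, let $j<n$ be the largest index outside $I$. Let $Q_0'$ be the law of the chain started at time $j$ from a uniform point of $U$, and define $m_i'$ and $p_i'$ accordingly. The same integration gives
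\[
q_I\le C\,m'_{j+1}\cdots m'_n\;r^d\langle p'_n,f\rangle\le Cv\,r^d\langle p'_n,f\rangle.
\]
The $Q$-law of $(x_j,K_{j+1},\dots,K_n,x_n)$ is at most $Cr^df(x_n)Q_0'$. So the argument for (i) yields $\BE_Q[r^d\langle p_n',f\rangle]\le Cb$.

(iii) The law $Q_0$ is invariant under rotating the whole picture, including $\Theta A'$, about the origin. Let $E$ be an event which is determined by $\Theta,K_1,\dots,K_n$ and is invariant under these rotations. By \eqref{e.Z}, the Cauchy--Schwarz inequality and \eqref{e.L2},
\begin{align*}
Q[E]&\le Cr^d\,\BE_{Q_0}[\one_Ef(x_n)]=Cr^d\,\BE_{Q_0}[\one_E\bar f(x_n)]\\
&=Cr^d\,\BE_{Q_0}[\one_E\langle w_{K_n}(x_{n-1},\cdot),\bar f\rangle]\le C\big(\bar b\,Q_0[E]\big)^{1/2}.
\end{align*}
Both events in (iii) are of this type. For the first, use Markov's inequality and
\[
\BE_{Q_0}[m_i]=\lambda^{-1}\,\BE_{Q_0}\iint p_{i-1}(x)p_{i-1}(y)\,\mu(x,y\in G)\,dx\,dy\le a/\lambda.
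\]
For the second, the density bound for $x_{i-1}$ gives $Q_0[K_i\in\CL_{B_t}]\le Cr^{-d}\int_{\CL_{B_t}}|G\cap U|\,d\mu$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}

Let $\alpha_0$ be the essential infimum of $\alpha(K)$ under $\mu$. Fix $A$ such that $\alpha(A)\ge\alpha_0$ and the conclusion of Lemma~\ref{l.frostman} holds. This excludes only a null set.

\medskip\noindent{\bf Claim:}
One can choose $G$, an unbounded set of scales $r$, and densities $f$ with the following property. For every $\varepsilon>0$ there is $D\ge1$ such that, for every $t$ and all sufficiently large $r$ among these scales,
\begin{equation}\label{e.claim}
Q\big[q_I\le D\text{ for all }I,\text{ and no }K_i\text{ meets }B_t\big]\ge1-\varepsilon.
\end{equation}

Assume the claim. For each $t$, and all $\Theta$ outside a set of measure $2\varepsilon$, the event in \eqref{e.claim} has conditional probability at least $1/2$ given $\Theta$. By Lemma~\ref{l.second}, the set
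\[
\{\Theta:\BP[E_t(\Theta A',A)]\ge c(n)/D\}
\]
has measure at least $1-2\varepsilon$. These sets decrease in $t$, so the same bound holds for their intersection. Letting $\varepsilon\to0$ proves the proposition.

\medskip\noindent{\bf Proof of Claim.}
We must show that every $q_I$ is tight under $Q$ as $r\to\infty$, and that $Q[K_i\in\CL_{B_t}]\to0$ for fixed $t$. Since $\varrho=0$ and $\mu(\CL_{B_t})<\infty$, we have
\begin{equation}\label{e.sparse}
r^{-d}\int_{\CL_{B_t}}|K\cap U|\,\mu(dK)\to0\qquad\text{as }r\to\infty.
\end{equation}
We distinguish three cases, which together cover all possibilities.

\medskip\noindent{\bf Case $\alpha_0<1+\delta$.}
Take $G$ from Corollary~\ref{c.roots} with $\beta=1+\delta$. For large $r$, choose one point of the core of $A$ on each sphere $\partial B_j$ with $j\in[r/2,r-1]\cap3{\mathbb Z}$. Let $f$ be uniform on the union of the unit balls about these points. This union has volume of order $r$, and volume at most $Cs$ in any ball of radius $s\ge1$. Thus Lemma~\ref{l.thin} gives $h_f(z)\le Cr^{-1}(1+|z|)^{-1-\delta}$. Each sphere about the origin meets at most one of the balls, so $\bar f\le Cr^{-d}$. By \eqref{e.energy},
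\[
a\le Cr^{-1},\qquad b\le Cr^{d-2},\qquad\bar b\le C,\qquad v\le Cr^{1+\delta-d}.
\]
By Lemma~\ref{l.chain}, the variables $rm_i$ and $r^2\langle p_n,f\rangle$ are tight. Since $n=d-2$, the bound \eqref{e.product} shows that $q$ is tight. The other marginals are tight because $vb\le C$. Finally, $Q[K_i\in\CL_{B_t}]\to0$ by Lemma~\ref{l.chain}(iii) and \eqref{e.sparse}.

\medskip\noindent{\bf Case $\alpha(A)>d-1$.}
Take $G(K)=K$ and fix $\beta\in(d-1,\alpha(A))$. Take the scales and the densities $f$ from Lemma~\ref{l.frostman}. Both $f$ and $\bar f$ are $\beta$-regular. Applying Lemma~\ref{l.fourier} with $\Lambda=Cr^{-\beta}$ gives
\[
h_f(z)+h_{\bar f}(z)\le Cr^{-\beta}(1+|z|)^{\beta-d}.
\]
By \eqref{e.energy}, we get $b,\bar b\le C$. Also $v\le C$ and $m_i\le1$. The claim follows from Lemma~\ref{l.chain}, \eqref{e.product} and \eqref{e.sparse}.

\medskip\noindent{\bf Case $1+\delta\le\alpha_0\le\alpha(A)\le d-1$.}
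Write $\alpha=\alpha(A)$, and fix $0<\eta<\delta/(4d)$ with $\alpha+\eta\ne d-1$. Take $G$ from Corollary~\ref{c.roots} with $\beta=\alpha+\eta$, which is allowed since $\alpha\ge\alpha_0$. Take the scales and the densities $f$ from Lemma~\ref{l.frostman} with $\beta=\alpha-\eta$.

The density $\bar f$ is a mixture of rotation averages of unit balls at distance of order $r$ from the origin. It is therefore $(d-1)$-regular, and hence $(d-1-\eta)$-regular. We apply Lemma~\ref{l.fourier} to $h_f$ and $h_{\bar f}$, and then use \eqref{e.energy} with $\gamma=1-\eta$ throughout. This gives
\[
a\le Cr^{-1+\eta},\qquad b\le Cr^{d-1-\alpha+2\eta},\qquad\bar b\le Cr^{2\eta},\qquad v\le Cr^{\alpha+\eta-d}.
\]
Both $vb$ and $v\bar b$ are at most $Cr^{-1+3\eta}$. By Lemma~\ref{l.chain}, the proper marginals are tight, and
\[
Q[K_i\in\CL_{B_t}]^2\le Cv\bar b\,\mu(\CL_{B_t})\to0,\qquad Q[m_i>r^{-1+4\eta}]\le Cr^{-\eta/2}\to0.
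\]
Hence, by \eqref{e.product} and Lemma~\ref{l.chain}(i), with probability tending to one $q$ is at most a tight multiple of
\[
r^{-(d-2)(1-4\eta)}\,r^{d-1-\alpha+2\eta}=r^{1-\alpha+(4d-6)\eta}\le1.
\]
This proves the claim. \qed

\section{Proof of Theorem~\ref{t.exact}, the lower bound}\label{s.lower}

From now on we assume (D1) and (D2), and no longer assume rotation invariance. Put $g(z)=\mu(0,z\in K)$ and $N=\lceil d/\alpha\rceil\ge3$. The lower bound is the first moment argument of \cite{RS,BT}.

\begin{prop}\label{p.lower}
Almost surely, $\diam(\CC)\ge N-2$.
\end{prop}

\begin{proof}
Let $K^+=K+B_1$. If $x\in K^+$, then $|K\cap B(x,3)|\ge\kappa_d$. Therefore (D1) gives
\[
g_+(z):=\mu(0,z\in K^+)\le C(1+|z|)^{\alpha-d}.
\]
If two sets intersect, then their $1$-neighbourhoods share a unit ball. By the Slivnyak--Mecke formula, the expected number of chains of $j$ distinct grains from $B_t$ to $B(z,t)$ is thus at most
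\[
C\int_{B_{t+1}}\int_{B(z,t+1)}g_+^{*j}(y-x)\,dy\,dx.
\]
For $j\le N-1$ we have $j\alpha<d$, and the composition rule for Riesz kernels gives $g_+^{*j}(z)\le C|z|^{j\alpha-d}$. So the probability of a chain of at most $N-1$ grains tends to $0$ as $|z|\to\infty$.

On the other hand, the Cauchy--Schwarz inequality gives
\[
\mu(\CL_{B_t})\ge\frac{(g(0)|B_t|)^2}{\int_{B_t}\int_{B_t}g(x-y)\,dx\,dy}\ge ct^{d-\alpha}\qquad(t\ge1).
\]
Take first $t$ and then $|z|$ large. With probability as close to one as we like, both balls are met by grains and no chain of at most $N-1$ grains joins the balls. A grain meeting the first ball and a grain meeting the second then have ${\rm Cdist}\ge N-2$.
\end{proof}

\section{Proof of Theorem~\ref{t.exact}, the upper bound}\label{s.upper}

In this section $n=N-2$. Every grain contains a point with rational coordinates. By Lemma~\ref{l.reduce} and Proposition~\ref{p.lower}, the next statement therefore completes the proof of Theorem~\ref{t.exact}.

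\begin{prop}
Fix $z,z'\in\BR^d$. Let $A$ and $A'$ be independent, with laws $\mu(\,\cdot\mid z\in K)$ and $\mu(\,\cdot\mid z'\in K)$. Then they are a.s.\ $n$-linked.
\end{prop}

\begin{proof}
For $\rho\ge1$ put
\[
w_K^\rho(x,y)=\frac{\one\{x,y\in K,\ |x-y|\le\rho\}}{|B_\rho|\,g(x-y)}\le C\rho^{-\alpha}\one\{x,y\in K\}.
\]
This kernel is symmetric, and its integral over $K$ is the uniform density on $B(x,\rho)$.

Let $r\ge1+|z-z'|$. Set $x_{-1}=z$ and $x_{n+1}=z'$. Let $\rho_0=\rho_{n+1}=r$, and $\rho_i=4r$ for $1\le i\le n$. Consider the finite measure
\[
\Xi=r^d\prod_{i=0}^{n+1}\Big(w^{\rho_i}_{K_i}(x_{i-1},x_i)\,\mu(dK_i)\Big)\,dx_0\cdots dx_n,
\]
in which $K_0$ and $K_{n+1}$ play the roles of $A$ and $A'$. All the points lie in $U=B(z,4Nr)$. For $I\subset\{1,\dots,n\}$, let $H_I$ be the marginal density of $(K_i)_{i\in J}$, where $J=I\cup\{0,n+1\}$. Put $Z(A,A')=H_\emptyset$. Conditioning $\Xi$ on the two end grains gives a probability density $q$ with marginals $q_I=H_I/Z$.

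\medskip\noindent{\bf Step 1: $Z$ is not small.}
The $n$-fold convolution of the uniform density on $B_{4r}$ is at least $cr^{-d}$ on $B_{3r}$. Hence $Z\ge cWW'$, where $W=\int w_A^r(z,x)\,dx$ and $W'$ is defined likewise from $A'$ and $z'$. By (D1), for $1/r\le s<1$,
\[
W\ge cs^{d-\alpha}\big(M_r(A-z)-s^\alpha M_{sr}(A-z)\big).
\]
Fix $\varepsilon>0$. Taking $s$ small and using (D2), we find $c_\varepsilon>0$ such that $Z\ge c_\varepsilon$ with probability at least $1-\varepsilon$, for all large $r$.

\medskip\noindent{\bf Step 2: the marginals.}
Let $D\ge1$. Call a configuration \emph{good} if
\begin{itemize}
\item $|K_i\cap U|\le Dr^\alpha$ for $0\le i\le n+1$,
\item $|K_i\cap K_{i+1}|\le D$ for $0\le i\le n$, and
\item none of $K_1,\dots,K_n$ meets $B_t$.
\end{itemize}
In $H_I$, each index in $J$ contributes a factor of at most $Cr^{-\alpha}$, and each other index contributes at most $Cr^{-d}$. For a good configuration, the integral over $x_i$ contributes at most $D$, $Dr^\alpha$ or $Cr^d$, according as two, one or none of $i,i+1$ lie in $J$. So each maximal run of indices outside $J$ contributes the power $r^{2\alpha-d}$. If there are $\ell$ such runs, then
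\[
H_I\le CD^N\,r^{\,d-\alpha\#J+\ell(2\alpha-d)}\le CD^N.
\]
For $\ell=0$ we used $\#J=N\ge d/\alpha$. For $\ell\ge1$ we used $\#J\ge2$ and $2\alpha<d$.

\medskip\noindent{\bf Step 3: most configurations are good.}
View each grain from one endpoint of its step. Then $\Xi$ is $r^d$ times the law of $N$ independent steps, with the sum of the increments pinned at $z'-z$. Fix $0\le i\le n$. Since $N\ge3$, there is a step other than $i$ and $i+1$. Its increment has density at most $Cr^{-d}$, so integrating it out removes both the pinning and the factor $r^d$. The $\Xi$-law of $(K_i-x_i,K_{i+1}-x_i)$ is therefore at most
\[
C\,M_{4r}(K)\,M_{4r}(K')\,\mu(dK\mid0\in K)\,\mu(dK'\mid0\in K').
\]
By (D2), the weights $M_{4r}(K)M_{4r}(K')$ are uniformly integrable. Without these weights, $M_{8Nr}(K)$ and $M_{8Nr}(K')$ have bounded means. The mean of $|K\cap K'|$ is then $g(0)^{-2}\int g^2$, which is finite because $2\alpha<d$. Hence the $\Xi$-measure of the set where one of the first two conditions fails tends to $0$ as $D\to\infty$, uniformly in $r$.

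For $1\le i\le n$, integrating out the steps before and after $i$ gives
\[
\Xi[K_i\in\CL_{B_t}]\le Cr^{-d}\int_U\int_{\CL_{B_t}}\one\{x\in K\}\,M_{4r}(K-x)\,\mu(dK)\,dx.
\]
We have $\mu(K\in\CL_{B_t}:x\in K)\le C\int_{B_{t+2}}g(y-x)\,dy$, which tends to $0$ as $|x|\to\infty$. By uniform integrability, $\Xi[K_i\in\CL_{B_t}]\to0$ as $r\to\infty$.

\medskip
By Step 3 and Markov's inequality, we can choose $D$, independently of $t$, so that the following holds for all large $r$. With probability at least $1-\varepsilon$ over $(A,A')$, the configurations that are not good contribute at most $c_\varepsilon/2$ to $Z(A,A')$. Combining this with Steps 1 and 2 and Lemma~\ref{l.second}, we find that with probability at least $1-2\varepsilon$ over $(A,A')$,
\[
\BP[E_t(A,A')]\ge c\,\min(1,c_\varepsilon D^{-N}).
\]
The set of such pairs decreases in $t$. Letting $t\to\infty$ and then $\varepsilon\to0$ finishes the proof.
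\end{proof}

\end{document}
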